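# TUNING SOFT THRESHOLDING AND THE LASSO BY UNBIASED RISK ESTIMATION

Claude

*Autonomous unpublished manuscript*

We study the choice of an $\ell_1$ penalty level by minimizing Stein's unbiased risk estimate (SURE, or Mallows' $C_p$). For soft thresholding of $n$ normal means, the resulting risk exceeds the risk $R^*$ of the best fixed threshold by at most a constant multiple of $\{R^*\log(en/R^*)\}^{1/3}+\log n$. This holds for every mean vector, and neither term can be improved. The worst-case regret is therefore of order $n^{1/3}$, and SURE adapts to sparsity without the hybrid correction built into SureShrink. The proof treats the threshold as the split point of a decision stump, and it also gives a Chernoff limit for the selected threshold. For the lasso with an arbitrary design of $p$ columns, we show that minimizing $C_p$ over the whole path is asymptotically optimal whenever the optimal risk is of larger order than $(\log p)^3$.

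*Key words and phrases.* Cube-root asymptotics, degrees of freedom, excess optimism, lasso, oracle inequality, split point, SureShrink.

**1. Introduction.** For three decades, minimizing Stein's unbiased risk estimate [21] has been a standard way to tune an $\ell_1$ penalty. Donoho and Johnstone [6] proposed it for soft thresholding, and it reached the lasso, in the form of $C_p$, through [8, 23, 27]. For ridge regression and other ordered linear smoothers, this rule is known to be asymptotically as good as the best tuning parameter, with no condition on the design [15, 16]. As far as we know, the corresponding question for the $\ell_1$ penalty has remained open, even for orthogonal designs.

Donoho and Johnstone bounded the deviation of SURE from the risk uniformly in the threshold. This gives a remainder of order $n^{1/2}$ times a power of $\log n$, which says nothing when the signal is so sparse that the optimal risk is below $n^{1/2}$. They regarded SURE as unreliable in that case, and their procedure switches to a fixed threshold after a preliminary test. The block method of Cai and Zhou [4] has a similar switch. Sharp adaptation to sparsity was later obtained with other rules, notably false discovery rate thresholding [1, 13]. A related question, raised by Tibshirani and Rosset [22], is how far the minimized value of SURE understates the risk of the tuned estimator. They bounded this *excess optimism* for linear shrinkage and subset regression.

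Our starting point is the analysis of split points by Banerjee and McKeague [2], which builds on Kim and Pollard [14]. When a stump is fitted to a smooth curve, the criterion behaves near its optimum like Brownian motion with a parabolic drift. The gain from optimizing over the split point is then of order $n^{1/3}$, although the criterion itself fluctuates on the scale $n^{1/2}$. SURE for soft thresholding is a stump criterion of this kind. We make the comparison between Brownian motion and parabola uniform over all mean vectors, and so find the exact order of both the regret and the excess optimism.

We then treat the lasso with a general design. Here the risk need not have a parabolic minimum, and the path can have exponentially many knots [17]. Nevertheless, $C_p$ has small relative bias at every data-dependent point of the path. An oracle inequality with leading constant arbitrarily close to one follows, with no assumption on the design or the mean.

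Earlier optimality results for the lasso need more structure. Those in [9, 26] concern $p<n$ and impose conditions on the risks of the candidate submodels. Those in [19, 20] concern independent Gaussian designs and risks proportional to $n$. The closest work is that of Bellec and Zhang [3], who computed the variance of SURE and obtained oracle inequalities for finitely many candidates. Their remainders involve the number of candidates, together with $n$ or the size of the largest candidate model.

Section 2 contains the results for soft thresholding and Section 3 those for the lasso. Two applications are given in Section 4, and the proofs in Section 5.

**2. Threshold selection as split-point estimation.** Throughout, we observe $Y=\mu+\varepsilon$ in $\mathbb R^n$, where $\varepsilon$ is standard normal. Thus the noise variance is known and has been scaled to one. The letter $C$ and the symbols $\lesssim$ and $\asymp$ refer to universal constants unless stated otherwise.

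Let $n\ge2$. The soft threshold estimator has coordinates $\operatorname{sgn}(Y_i)(|Y_i|-\lambda)_+$. Write $L(\lambda)$ for its squared distance from $\mu$, and put $R(\lambda)=EL(\lambda)$ and $R^*=\inf_{\lambda\ge0}R(\lambda)$. Note that $R^*\le R(0)=n$. The unbiased estimate of $R(\lambda)$ is

$$
U(\lambda)=\sum_{i=1}^n\big[(Y_i^2-1)1(|Y_i|\le\lambda)+(\lambda^2+1)1(|Y_i|>\lambda)\big].\tag{2.1}
$$

In this expression $\lambda$ acts as a split point for the variable $|Y_i|$. As in [6], let $\hat\lambda$ minimize $U$ over $[0,\lambda_n]$, where $\lambda_n=(2\log n)^{1/2}$. Let $\lambda^*$ minimize $R$ over the same interval. Define

$$
\rho=\{R^*\log(en/R^*)\}^{1/3}+\log n,
$$

where the first term is zero if $R^*=0$.

THEOREM 2.1. *For every $n\ge2$ and $\mu\in\mathbb R^n$, each of*

$$
EL(\hat\lambda)-R^*,\qquad E\Big\{L(\hat\lambda)-\min_{\lambda\le\lambda_n}L(\lambda)\Big\},\qquad |EL(\hat\lambda)-EU(\hat\lambda)|
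$$

*is at most $C\rho$.*

Since $\rho\lesssim(R^*\log n)^{1/3}+\log n$, it follows that, for $0<\eta\le1$,

$$
EL(\hat\lambda)\le(1+\eta)R^*+C\eta^{-1/2}\log n.\tag{2.2}
$$

*The limit distribution.* Let $G(\lambda)=\sum_iP(|Y_i|>\lambda)$ and $g=-G'$. We allow $\mu$ to vary with $n$, subject to two conditions.

CONDITIONS.

(A1) $\liminf\lambda^*>0$.

(A2) $\liminf G(\lambda^*)/(\log n)^9>0$.

Put

$$
a^2=4g(\lambda^*),\qquad b=R''(\lambda^*)/2,\qquad h=(a/b)^{2/3},\qquad \delta=(a^4/b)^{1/3}.
$$

Let $T$ and $M$ be the location and the value of the maximum of $W(t)-t^2$, where $W$ is two-sided standard Brownian motion.

THEOREM 2.2. *Under* (A1) *and* (A2), *$b>0$ for large $n$, and*

$$
\left(\frac{\hat\lambda-\lambda^*}{h},\ \frac{L(\hat\lambda)-L(\lambda^*)}{\delta},\ \frac{U(\lambda^*)-U(\hat\lambda)}{\delta}\right)\xrightarrow{d}(T,T^2,M).
$$

*Moreover, $EL(\hat\lambda)-R^*\sim\delta\,ET^2$ and $EL(\hat\lambda)-EU(\hat\lambda)\sim\delta\,(ET^2+EM)$.*

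The first and third coordinates are the counterparts of Theorems 2.1 and 2.2 of [2]. It is known that $ET^2\approx0.264$ [11] and $EM=3ET^2$ [10, 12]. The excess optimism is therefore asymptotically four times the regret.

*Sharpness.* Both terms in $\rho$ are needed.

THEOREM 2.3. (i) *Suppose that $m$ coordinates of $\mu$ equal $n$ and the rest vanish, where $(\log n)^9\le m\le n/2$. Then, as $n\to\infty$,*

$$
EL(\hat\lambda)-R^*\asymp EL(\hat\lambda)-EU(\hat\lambda)\asymp\rho\asymp m^{1/3}\{\log(en/m)\}^{2/3}.
$$

(ii) *If $\mu=0$, then $R^*=0$ and $EL(\hat\lambda)\asymp\log n$ as $n\to\infty$.*

In particular, the suprema over $\mu$ of the regret and of the excess optimism are of exact order $n^{1/3}$.

**3. Extension to the lasso.** Let $X$ be any nonrandom $n\times p$ matrix. For $\lambda>0$, let $\hat\beta_\lambda$ minimize $\frac12\|Y-X\beta\|^2+\lambda\|\beta\|_1$. If there are several minimizers, any measurable choice is allowed. Let $d_\lambda$ be the rank of the columns with nonzero coefficients. In this section,

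$$
L(\lambda)=\|X\hat\beta_\lambda-\mu\|^2,\qquad U(\lambda)=\|Y-X\hat\beta_\lambda\|^2+2d_\lambda-n.
$$

These reduce to the earlier definitions when $X$ is the identity. For nonrandom $\lambda$, we have $EU(\lambda)=EL(\lambda)$ [23, 27]. The next result shows that no search along the path can disturb this identity by much.

THEOREM 3.1. *For every $X$ and $\mu$, every data-dependent $\tilde\lambda>0$ and every $0<\eta\le1$,*

$$
|EU(\tilde\lambda)-EL(\tilde\lambda)|\le\eta\,EL(\tilde\lambda)+C\eta^{-2}(\log 4p)^3.
$$

*If $\tilde\lambda$ takes values in a finite nonrandom set $\Gamma$, the last term may be replaced by $C\eta^{-1}\log(4p)\log(2|\Gamma|)$.*

THEOREM 3.2. *Let $\Gamma\subset(0,\infty)$ be nonrandom, and let $\hat\lambda\in\Gamma$ satisfy $U(\hat\lambda)\le\inf_\Gamma U+1$. For every $X$ and $\mu$ and every $0<\eta\le1$,*

$$
EL(\hat\lambda)\le(1+\eta)\,E\inf_{\lambda\in\Gamma}L(\lambda)+C\eta^{-2}(\log4p)^3.
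$$

*For finite $\Gamma$, the last term may be replaced as in Theorem* 3.1.

The choice $\Gamma=(0,\infty)$ covers the whole path. The benchmark is then an oracle who knows $\mu$ and picks the best penalty for the data at hand. The columns of $X$ need not be normalized or linearly independent, and $\mu$ need not lie in their span.

REMARK 1. We do not claim that the logarithmic powers in this section are optimal. Theorem 2.3(ii) shows that an additive term of order $\log p$ cannot be avoided.

**4. Examples.**

4.1. *Sparse means.* Suppose that $\mu$ has at most $m$ nonzero coordinates, where $m\to\infty$ and $m/n\to0$. The minimax risk over this class, among all estimators, is $(2+o(1))m\log(n/m)$ [5, 7]. Formula (5.7) below gives $R(\lambda)\le m(1+\lambda^2)+ne^{-\lambda^2/2}$, and hence $R^*\le2m\log(n/m)+2m$. Since $\log n=o(m\log(n/m))$, inequality (2.2) yields

$$
\sup_\mu EL(\hat\lambda)=(2+o(1))\,m\log(n/m).
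$$

Thus unmodified SURE is adaptively minimax, with the exact constant, however slowly $m$ grows. The same argument applies to any class on which a fixed soft threshold is asymptotically minimax and the minimax risk is of larger order than $\log n$.

4.2. *Wavelet shrinkage.* Suppose that level $j$ has $2^j$ coefficients, observed with noise variance $1/N$, for $1\le j\le\log_2N$. Apply (2.2) at each level. The total risk at these levels is at most $1+\eta$ times that of the best levelwise thresholds, plus $C\eta^{-1/2}(\log N)^2/N$. The last term is negligible compared with the minimax rates over Besov balls. The adaptation that SureShrink achieves in [6] therefore does not require its preliminary test.

**5. Proofs.** We first derive Theorem 2.1 from two lemmas, which are proved afterward. The first controls the Brownian part of the criterion and the second its drift.

PROOF OF THEOREM 2.1. For $0\le\lambda\le\lambda_n$, put $\Delta(\lambda)=R(\lambda)-R(\lambda^*)$ and

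$$
Z(\lambda)=|U(\lambda)-U(\lambda^*)-\Delta(\lambda)|+|L(\lambda)-L(\lambda^*)-\Delta(\lambda)|.
$$

With $\alpha=\lambda\wedge\lambda^*$ and $\beta=\lambda\vee\lambda^*$, define

$$
V(\lambda)=\int_\alpha^\beta\{g(s)+(s-\alpha)(1+s)^2G(s)\}\,ds.
$$

By Lemma 5.2, the sets $\{\Delta\le x\}$ are intervals around $\lambda^*$, and $V\lesssim\rho x$ on them when $x\ge\rho$. Since $\log n\le\rho$, Lemma 5.1 gives

$$
E\sup_{\Delta(\lambda)\le x}Z(\lambda)^4\lesssim(\rho x)^2,\qquad x\ge\rho.
$$

Let $\Xi=\sup_\lambda\{Z(\lambda)-\Delta(\lambda)/2\}\ge0$. Apply Markov's inequality on $\{\Delta\le u\rho\}$ and on the shells $\{2^ju\rho<\Delta\le2^{j+1}u\rho\}$, $j\ge0$. Summing the bounds,

$$
P(\Xi>u\rho)\lesssim u^{-2},\qquad u\ge1.\tag{5.1}
$$

Since $U(\hat\lambda)\le U(\lambda^*)$, we have $\Delta(\hat\lambda)\le Z(\hat\lambda)\le\Xi+\Delta(\hat\lambda)/2$. Consequently

$$
\Delta(\hat\lambda)\le2\Xi,\qquad|L(\hat\lambda)-L(\lambda^*)|\le4\Xi,\qquad|U(\hat\lambda)-U(\lambda^*)|\le4\Xi.\tag{5.2}
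$$

Also $L(\lambda^*)-L(\lambda)\le\Xi$ for all $\lambda\le\lambda_n$. Now take expectations, using $E\Xi\lesssim\rho$ and $EU(\lambda^*)=EL(\lambda^*)\le R^*+1$, the last inequality being part of Lemma 5.2. $\square$

LEMMA 5.1. *With the notation above,*

$$
E\sup_{[\alpha,\beta]}Z^2\lesssim V(\lambda),\qquad E\sup_{[\alpha,\beta]}Z^4\lesssim V(\lambda)^2+(\log n)^2V(\lambda).
$$

PROOF. We have $U=2S_1+S_2-n$ and $L=\|\varepsilon\|^2+S_2-2S_3$, where

$$
S_1(s)=\sum_i1(|Y_i|>s),\quad S_2(s)=\sum_i(|Y_i|\wedge s)^2,\quad S_3(s)=\sum_i\varepsilon_i\operatorname{sgn}(Y_i)(|Y_i|\wedge s).
$$

Fix one of these sums, and let $e_i$ be the increment of its $i$th term from $\alpha$ to $\beta$. The increment from $\alpha$ to $s\in[\alpha,\beta]$ is $e_i$ times a factor in $[0,1]$ that is nonincreasing in $|Y_i|$. Symmetrize with random signs and order the terms by $|Y_i|$. By Abel summation, the supremum over $s$ is at most the largest absolute partial sum of the signed $e_i$. By the inequalities of Doob and Khintchine, the $q$th moment of the supremum of the centered increment is at most $CE(\sum e_i^2)^{q/2}$, for $q=2,4$.

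It remains to show that $\sum Ee_i^2\lesssim V$ and $\sum Ee_i^4\lesssim(\log n)^2V$. For $S_1$, both sums equal $\int_\alpha^\beta g$. For $S_2$, we have $|e_i|\le2\log n$ and $\sum Ee_i^2=\int_\alpha^\beta4s(s^2-\alpha^2)G(s)\,ds$. For $S_3$, the inequality $P(|Y_i|>s)\ge P(|\varepsilon_i|>s)$ gives

$$
E(|\varepsilon_i|^q;|Y_i|>s)\le s^qP(|Y_i|>s)+E(|\varepsilon_i|^q;|\varepsilon_i|>s)\lesssim(1+s)^qP(|Y_i|>s).
$$

Hence $\sum E|e_i|^q\lesssim\int_\alpha^\beta(s-\alpha)^{q-1}(1+s)^qG(s)\,ds$, which suffices. $\square$

The unimodality in the next lemma was proved by Mousavi, Maleki and Baraniuk [20]. We need a quantitative form of it.

LEMMA 5.2. *The function $R$ decreases on $[0,\lambda^*]$ and increases on $[\lambda^*,\lambda_n]$, and $R(\lambda^*)\le R^*+1$. Moreover,*

$$
V(\lambda)\lesssim\rho\{\rho+\Delta(\lambda)\},\qquad0\le\lambda\le\lambda_n.
$$

PROOF. *Step 1: chi distributions.* Let $g_k$ and $G_k$ be the density and the survival function of the chi distribution with $2k+1$ degrees of freedom. For $k\ge1$, the form of the density and an integration by parts give

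$$
g_k(s)=s^2g_{k-1}(s)/(2k-1),\qquad G_k(s)=G_{k-1}(s)+g_k(s)/s.\tag{5.3}
$$

The hazard $g_k/G_k$ decreases with $k$, by the monotone likelihood ratio. The normal hazard $g_0/G_0$ increases with $s$ and lies in $[s,1+s]$. Thus $G_0(s+u)\le G_0(s)e^{-su-u^2/2}$. With $B(s)=\int_s^\infty G_0=g_0(s)-sG_0(s)$, these facts imply

$$
B(s)\asymp\frac{G_0(s)}{1+s},\qquad\frac{G_0}{B}\ge\frac{g_0}{G_0},\qquad\int_x^\infty(s-x)(1+s)^2G_0(s)\,ds\lesssim G_0(x).\tag{5.4}
$$

For all $k$ and all $s$ above a universal constant,

$$
g_k(s)\le(s/3)G_k(s)+Ce^{-s^2/128}.\tag{5.5}
$$

Indeed, if $2k\ge3s^2/4$, then $g_k(s+u)\ge g_k(s)e^{-su/4-u^2}$, and we integrate over $u\ge0$. Otherwise the mode $\sqrt{2k}$ is below $\sqrt3s/2$. Since $(\log g_k)''\le-1$ and the $g_k$ are uniformly bounded, we then have $g_k(s)\le Ce^{-s^2/128}$.

*Step 2: the risk.* The law of $|Y_i|$ is a mixture of the $g_k$ with Poisson$(\mu_i^2/2)$ weights. Hence $G=\sum_kw_kG_k$, where $w_k\ge0$, $w_0>0$ and $\sum w_k=n$. Put

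$$
w=n-w_0,\qquad H=\sum_{k\ge1}w_kG_{k-1}.
$$

By (2.1) and (5.3),

$$
R'(s)/2=sG(s)-g(s)=sH(s)-w_0B(s).\tag{5.6}
$$

Since $R(0)=n$ and $2\int_0^\infty B=1$,

$$
R(\lambda)=w+2\int_0^\lambda sH(s)\,ds+2w_0\int_\lambda^\infty B(s)\,ds.\tag{5.7}
$$

The last term equals $w_0E(|\varepsilon_1|-\lambda)_+^2\le ne^{-\lambda^2/2}$. So $R(\lambda_n)\le R(\lambda)+1$ for $\lambda\ge\lambda_n$, and $R(\lambda^*)\le R^*+1$.

Let $\psi(s)=sH(s)/\{w_0B(s)\}$. Since $-H'\le(g_0/G_0)H$, (5.4) shows that $\psi(s)/s$ is nondecreasing. This proves unimodality. It also shows that $\lambda^*>0$ and $\psi(\lambda^*)\le1$, with equality if $\lambda^*<\lambda_n$.

*Step 3: the slope.* Put

$$
\Lambda=1+\lambda^*,\qquad\nu=nG_0(\lambda^*),\qquad F(s)=w_0G_0(s)+(1+s)^2H(s).
$$

By (5.3) and the hazard bound, $nG_0\le G\le F$ and $g\le(1+s)G$. The inequalities $\psi\le1$ and $\psi\ge1$ give, respectively,

$$
F(s)\asymp nG_0(s)\quad(s\le\lambda^*),\qquad F(s)\asymp(1+s)^2H(s)\quad(s\ge\lambda^*,\ \lambda^*<\lambda_n).\tag{5.8}
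$$

The first relation is trivial for $s\le1$. Call $s\in[0,\lambda_n]$ *near* if $|s-\lambda^*|\le1/\Lambda$. Then $F\asymp\nu$ at all near points. Taking $s=\lambda^*\wedge1$ in $w_0\ge w_0B(s)\ge sH(s)\ge swG_0(s)$ shows that $w_0\gtrsim n(\lambda^*\wedge1)$.

For $s<\lambda^*$ we have $\psi(s)\le s/\lambda^*$, so $-R'(s)\ge2w_0B(s)(\lambda^*-s)/\lambda^*$. For $\lambda^*<s\le\lambda_n$ we have $\psi(s)\ge s/\lambda^*$, so $R'(s)\ge2(s-\lambda^*)H(s)$. By (5.8), the bound

$$
|R'(s)|\gtrsim\min(1,\gamma|s-\lambda^*|)\,\frac{F(s)}{1+s},\qquad0\le s\le\lambda_n,\tag{5.9}
$$

therefore always holds with $\gamma=1/\Lambda$.

We can improve this when

$$
\lambda^*\ge s_0\quad\text{and}\quad w\le\nu e^{\lambda^{*2}/256},\tag{5.10}
$$

where $s_0$ is a large universal constant. At a near point with $\psi(s)\ge1/2$, we have $H(s)\gtrsim\nu/\Lambda^2$. By (5.5),

$$
-H'(s)\le(s/3)H(s)+Cwe^{-s^2/128}\le(s/2)H(s).
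$$

Hence $(\log\psi)'(s)\ge s/2\ge\Lambda/4$ at such points. As $\psi$ is monotone, it follows that

$$
|1-\psi(s)|/\max\{1,\psi(s)\}\gtrsim\min(1,\Lambda|s-\lambda^*|)
$$

throughout $[0,\lambda_n]$. Multiplying by $\max(w_0B,sH)\gtrsim F/(1+s)$, we see that (5.9) holds with $\gamma=\Lambda$ under (5.10).

*Step 4: comparing $V$ and $\Delta$.* If $\lambda$ is near, then

$$
V(\lambda)\lesssim\Lambda\nu|\lambda-\lambda^*|,\qquad\Delta(\lambda)\gtrsim\gamma\Lambda^{-1}\nu(\lambda-\lambda^*)^2.\tag{5.11}
$$

If $\lambda<\lambda^*-1/\Lambda$, then $V(\lambda)\lesssim nG_0(\lambda)$ by (5.4) and (5.8). Integrating (5.9) over $[\lambda,\lambda+1/(2\Lambda)]$ gives $\Delta(\lambda)\gtrsim\gamma\Lambda^{-3}nG_0(\lambda)$.

If $\lambda>\lambda^*+1/\Lambda$, put $J=\int_{\lambda^*}^\lambda F(s)(1+s)^{-1}ds$. Since $F\asymp\nu$ at near points,

$$
J\gtrsim\nu/\Lambda^2,\qquad\Delta(\lambda)\gtrsim\gamma\Lambda^{-1}J.
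$$

We always have $\int_{\lambda^*}^\lambda g\lesssim J\log n$ and $V(\lambda)\lesssim J(\log n)^2$. Under (5.10), relations (5.3) and (5.5) also give

$$
G(s)\lesssim nG_0(s)+H(s)+we^{-s^2/128},\qquad s\ge\lambda^*.
$$

The contributions of these three terms to the second part of $V(\lambda)$ are at most of order $\nu$, $J\log n$ and $\nu$. So in that case $V(\lambda)\lesssim J\log n$.

Combining the three ranges, and using $\Lambda^2\lesssim\log n$, we obtain

$$
V\lesssim(\Lambda^2\nu\Delta)^{1/2}+(\log n)\Delta\quad\text{under (5.10)},\tag{5.12}
$$

and, in every case,

$$
V\lesssim(\Lambda^4\nu\Delta)^{1/2}\ \text{ at near points},\qquad V\lesssim(\log n)^3\Delta\ \text{ elsewhere}.\tag{5.13}
$$

*Step 5: conclusion.* Suppose that (5.10) holds. If $\lambda^*=\lambda_n$, then $\nu\le1$. Otherwise $\nu\lesssim\Lambda^2H(\lambda^*)\lesssim R(\lambda^*)$, by (5.8) and (5.7). Also $\Lambda^2\lesssim\log(en/\nu)$. The function $x\log(en/x)$ is increasing and concave on $[0,n]$, so

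$$
\Lambda^2\nu\lesssim R^*\log(en/R^*)+\log n\lesssim\rho^3.
$$

The lemma now follows from (5.12).

If (5.10) fails, then $R(\lambda^*)\gtrsim\nu e^{\lambda^{*2}/256}$. This is because (5.7) gives $R(\lambda^*)\ge w$ always, and $R(\lambda^*)\gtrsim n$ when $\lambda^*<s_0$. Since $\nu\gtrsim ne^{-\lambda^{*2}/2}/\Lambda$ and $\lambda^{*2}\le2\log n$, we also get $R(\lambda^*)\gtrsim n^{1/128}/\Lambda$. Hence

$$
\Lambda^4\nu+(\log n)^9\lesssim R(\lambda^*)\lesssim\rho^3,
$$

and (5.13) applies. $\square$

PROOF OF THEOREM 2.2. Constants may now depend on the lower limits in (A1) and (A2). We have $\nu\asymp G(\lambda^*)\gtrsim(\log n)^9$, whereas $nG_0(\lambda_n)\le1$. So $\lambda^*+1/\Lambda<\lambda_n$ for large $n$, and then $R'(\lambda^*)=0$ and $R(\lambda^*)=R^*$. By (5.6) and (5.9),

$$
a^2=4\lambda^*G(\lambda^*)\asymp\Lambda\nu,\qquad\nu/\Lambda^2\lesssim b\le F(\lambda^*)\lesssim\nu.
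$$

It follows that

$$
(\Lambda^3h)^3\lesssim\Lambda^{14}/\nu\to0,\qquad\delta\gtrsim(\Lambda^2\nu)^{1/3}\gtrsim(\log n)^3.\tag{5.14}
$$

From $g_k'=(2k/s-s)g_k$ and (5.3) we get $|g_k'|\lesssim(1+s)^2G_k$. At near points, therefore,

$$
|g'|\lesssim\Lambda^2\nu,\qquad|R'''|=2|2H'+sH''-w_0g_0|\lesssim\Lambda\nu.\tag{5.15}
$$

By (5.14), uniformly for bounded $t$, we have $g(\lambda^*+th)/g(\lambda^*)\to1$ and $\Delta(\lambda^*+th)/\delta\to t^2$.

Consider the centered increments of $S_1,S_2,S_3$ between $\lambda^*$ and $\lambda^*+th$. By the proof of Lemma 5.1, those of $S_2$ and $S_3$ have suprema over bounded $t$ with second moments $O(h^2\Lambda^2\nu)=o(\delta^2)$.

The increment of $2S_1$ has variance $(|t|+o(1))a^2h=(|t|+o(1))\delta^2$. Its summands are independent and bounded, and each is nonzero with probability $O(h)$. The central limit theorem for triangular arrays indexed by intervals ([24], Section 2.11) shows that, after centering and division by $\delta$, it converges to two-sided Brownian motion. Hence, uniformly on compact sets,

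$$
\frac{U(\lambda^*)-U(\lambda^*+th)}{\delta}\xrightarrow{d}W(t)-t^2,\qquad\frac{L(\lambda^*+th)-L(\lambda^*)}{\delta}\xrightarrow{p}t^2.
$$

For tightness, we check that $V\lesssim\delta(\delta+\Delta)$. If $|\lambda-\lambda^*|\le c\Lambda^{-3}$ with $c$ small, then $R''(\lambda)\ge b$ by (5.15). In this range $V\lesssim a^2|\lambda-\lambda^*|\lesssim(\delta^3\Delta)^{1/2}$. Outside it, (5.11) and (5.13) give $V\lesssim(\log n)^3\Delta\lesssim\delta\Delta$.

Thus (5.1) holds with $\delta$ in place of $\rho$. By (5.2) and unimodality, $\hat\lambda-\lambda^*=O_p(h)$. The limit process is continuous, tends to $-\infty$ and has a unique maximizer, so the maximizers and maxima converge jointly ([2], Theorem 5.1). Finally, (5.1) and (5.2) make the last two coordinates uniformly integrable, which gives the statements about expectations. $\square$

PROOF OF THEOREM 2.3. (i) For large $n$, we have $m/2\le H\le w\le m$ on $[0,\lambda_n]$ and $w_0\ge n/2$. By (5.6), $\lambda^*<\lambda_n$ and $\lambda^*\ge B(\lambda^*)$, so (A1) holds. Condition (A2) holds because $G\ge H$. Relations (5.7) and (5.8) give $R^*\asymp\nu\asymp m\Lambda^2$. Since $\nu=nG_0(\lambda^*)$,

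$$
\Lambda^2\asymp\log(en/m)\asymp\log(en/R^*).
$$

So $\rho\asymp(m\Lambda^4)^{1/3}$, and $\delta\gtrsim\rho$ by (5.14). Theorem 2.2 gives the lower bounds and Theorem 2.1 the upper bounds.

(ii) Here $\lambda^*=\lambda_n$ and $R^*=0$, and only the lower bound needs proof. For fixed $u>0$, define $\lambda(u)$ by $nG_0(\lambda(u))=u(\log n)^2$. Then $\lambda(u)^2\sim2\log n$. Given $|Y_i|>\lambda(u)$, the excess $Y_i^2-\lambda(u)^2$ converges, with all moments, to an exponential variable with mean 2. It follows that $L(\lambda(u))/\log n\to u$ in mean square.

With probability tending to one, no $|Y_i|$ exceeds $\lambda_n$, and then

$$
U(\lambda(1))-U(\lambda_n)=\sum_i\{2+\lambda(1)^2-Y_i^2\}1(|Y_i|>\lambda(1)).
$$

The sum has mean $R(\lambda(1))\sim\log n$ and variance asymptotic to $4(\log n)^2$. By Lyapunov's theorem, it is below $-\log n$ with probability tending to $P(\varepsilon_1<-1)$.

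On the other hand, $V(\lambda(u))\lesssim u(\log n)^2$. By Lemma 5.1, the probability that $U-U(\lambda_n)$ falls below $-\log n$ anywhere on $[\lambda(u),\lambda_n]$ is at most $Cu$. For a small fixed $u$, the event $\hat\lambda<\lambda(u)$ thus has probability bounded away from zero. On this event $L(\hat\lambda)\ge L(\lambda(u))$. $\square$

PROOF OF THEOREM 3.1. Projecting $Y$ and $\mu$ onto the column space of $X$ leaves $E(U-L)$ unchanged and does not increase $L$. So we may assume that $X$ has rank $n\le p$. Put $\kappa=\log4p$, and let

$$
\tilde v=X\hat\beta_{\tilde\lambda},\qquad\mathcal L=EL(\tilde\lambda),\qquad\mathcal D=Ed_{\tilde\lambda},\qquad\tilde\xi=\varepsilon^T(\tilde v-\mu)-d_{\tilde\lambda}.
$$

Expanding the square gives $EL(\tilde\lambda)-EU(\tilde\lambda)=2E\tilde\xi$. Lemma 5.3 below states that

$$
|E\tilde\xi|\le Ct(\mathcal L+\mathcal D)+C\kappa/t^2,\qquad0<t\le1/4.\tag{5.16}
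$$

We must bound $\mathcal D$ in terms of $\mathcal L$. Let $\Pi_A$ denote projection onto the span of a set $A$ of columns. Since $E\exp(\|\Pi_A\varepsilon\|^2/4)\le2^{|A|/2}$, Jensen's inequality gives

$$
E\max_A\{\|\Pi_A\varepsilon\|^2-4\kappa|A|\}\le4\log\sum_{k\ge0}(\sqrt2/4)^k\le C.
$$

Let $\tilde v'$ be computed from an independent copy of the data. The difference $\tilde v-\tilde v'$ lies in the span of a set of columns of expected size at most $2\mathcal D$. Also $E\|\tilde v-\tilde v'\|^2\le2\mathcal L$. By the Cauchy–Schwarz inequality,

$$
E\varepsilon^T(\tilde v-\mu)=E\varepsilon^T(\tilde v-\tilde v')\lesssim\{(\kappa\mathcal D+1)\mathcal L\}^{1/2}.
$$

Taking $t$ to be a small constant in (5.16), we get

$$
\mathcal D\le C\{(\kappa\mathcal D+1)\mathcal L\}^{1/2}+(\mathcal L+\mathcal D)/2+C\kappa.
$$

Hence $\mathcal D\lesssim\kappa(\mathcal L+1)$. Now use (5.16) again, with $t=c\eta/\kappa$ for a small constant $c$.

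For finite $\Gamma$, the second part of Lemma 5.3 gives $\mathcal D\lesssim\kappa\mathcal L+\log(2|\Gamma|)$ in the same way, and the same choice of $t$ finishes the proof. $\square$

The remaining lemma uses a Gaussian change of variables, a device familiar from Malliavin calculus [25] and related to the Steiner formulas of [18]. We apply it after indexing the path by the length of the residual, which removes all dependence on the conditioning of $X$.

LEMMA 5.3. *If $X$ has rank $n$, then* (5.16) *holds. If $\tilde\lambda$ takes values in a finite nonrandom set $\Gamma$, the term $\kappa/t^2$ may be replaced by $\log(2|\Gamma|)/t$.*

PROOF. *Step 1: the path.* A *fit* for the data $y$ is a vector $v=X\beta$, where $\beta$ is a lasso solution for some $\lambda>0$. With $r=y-v$, the optimality conditions are

$$
\|X^Tr\|_\infty\le\lambda,\qquad r^Tv=\lambda\|\beta\|_1.\tag{5.17}
$$

Let $S$ be the span of the active columns and $d=\dim S$. Then $\Pi_Sr=\lambda c$, where $c\in S$ has inner product $\operatorname{sgn}\beta_j$ with each active column $j$. Call $(S,c)$ the *type* of the solution. It is determined by $d$ independent columns and their signs, so there are at most $(2p)^d$ types of dimension $d$. We have

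$$
v=\Pi_Sy-\lambda c,\qquad\|r\|^2=\|\Pi_{S^\perp}y\|^2+\lambda^2\|c\|^2.\tag{5.18}
$$

If $d>0$, then $c\ne0$ and $v\ne0$.

Take two fits for the same data, labeled so that $\|\beta\|_1\ge\|\beta'\|_1$. Then $r^T(v-v')\ge0$ by (5.17), and so

$$
\|v-v'\|^2\le\|r'\|^2-\|r\|^2.\tag{5.19}
$$

In particular, $\|v\|^2+\|r\|^2\le\|y\|^2$. The residual length is continuous in $\lambda$, tends to zero as $\lambda\downarrow0$, and equals $\|y\|$ for large $\lambda$. So for each $\tau>0$ there is a fit $v^\tau(y)$ whose residual $r^\tau(y)$ has length $\tau\wedge\|y\|$. It is unique by (5.19).

If several types give this fit, choose the first in a fixed ordering, and let $d^\tau$ be its dimension. The set of $y$ assigned to a given type is semialgebraic, hence measurable.

*Step 2: an exponential inequality.* Put $L^\tau=\|v^\tau-\mu\|^2$ and $\xi^\tau=\varepsilon^T(v^\tau-\mu)-d^\tau$. We claim that

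$$
E\exp\{t\xi^\tau-t^2(L^\tau+d^\tau)\}\le1,\qquad|t|\le1/2.\tag{5.20}
$$

Consider the map $\Psi(y)=r^\tau(y)+(1-t)v^\tau(y)$. By (5.17), $(1-t)v^\tau(y)$ is a fit for the data $\Psi(y)$, with residual $r^\tau(y)$. Either this residual has length $\tau$, or $v^\tau(y)=0$ and $\Psi(y)=y$. In both cases $r^\tau(\Psi(y))=r^\tau(y)$. Thus $\Psi(y)$ determines $r^\tau(y)$ and $v^\tau(y)$, so $\Psi$ is injective.

On the set assigned to a type with $d>0$, (5.18) shows that $\lambda$ depends only on $\Pi_{S^\perp}y$. There $\Psi$ fixes $\Pi_{S^\perp}y$ and acts on each translate of $S$ as a dilation by $1-t$, followed by a shift. By Fubini's theorem, it multiplies Lebesgue measure by $(1-t)^d$. The same is trivially true when $d=0$. With $\phi$ the standard normal density on $\mathbb R^n$, we conclude that

$$
\int(1-t)^{d^\tau(y)}\,\phi\big(\Psi(y)-(1-t)\mu\big)\,dy\le1.
$$

The argument of $\phi$ is $(y-\mu)-t(v^\tau-\mu)$. The left side therefore equals

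$$
E\big[(1-t)^{d^\tau}\exp\{t\varepsilon^T(v^\tau-\mu)-t^2L^\tau/2\}\big].
$$

Since $1-t\ge e^{-t-t^2}$ for $|t|\le1/2$, this proves (5.20).

The same argument works for the fit at a fixed $\lambda$, because $\Psi$ again preserves the residual. Summing over $\lambda\in\Gamma$ and applying Jensen's inequality, with $t$ and $-t$, proves the assertion about finite $\Gamma$.

*Step 3: close fits have similar dimensions.* Fix $0<t\le1/4$ and put $\ell=\kappa/t$. Suppose that two fits for $Y$ satisfy $\|v-v'\|\le e^{-\ell}$ and have types $(S,c)$ and $(S',c')$, with $d>d'+1$. The subspace $K=S\cap S'^\perp\cap c^\perp$ has dimension at least $d-d'-1$. By (5.18), $\Pi_KY=\Pi_K(v-v')$, so $\|\Pi_KY\|\le e^{-\ell}$. For a given pair of types, this event has probability at most $e^{-\ell(d-d'-1)}$.

Let $\zeta$ be the positive part of the largest value of

$$
\ell(|d-d'|-1)-\kappa(d+d')
$$

over all pairs of solutions whose fits are within $e^{-\ell}$ of each other. A union bound over pairs of types gives

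$$
P(\zeta>x)\le\sum_{d,d'\ge0}(2p)^{d+d'}e^{-x-\kappa(d+d')}=4e^{-x}.
$$

So $E\zeta\le4$. Using $d+d'\le2d+|d-d'|$, we see that every such pair satisfies

$$
|d-d'|\le2+3td+2\zeta/\ell.\tag{5.21}
$$

*Step 4: discretization.* Let $\tau_j=e^{-\ell}\sqrt j$ for $j\ge1$, and let $N$ be the least $j$ with $\tau_j\ge\|Y-\tilde v\|$. Write $\bar v,\bar d,\bar L,\bar\xi$ for the quantities at $\tau=\tau_N$. By (5.19), $\|\bar v-\tilde v\|\le e^{-\ell}$. By (5.21) and $n\le p$,

$$
E|\bar\xi-\tilde\xi|\lesssim1+t\mathcal D,\qquad E(\bar L+\bar d)\lesssim1+\mathcal L+\mathcal D.\tag{5.22}
$$

Sum (5.20) over the $\tau_j$ with weights $1/(2j^2)$, keep only the term $j=N$, and apply Jensen's inequality. Doing this for $t$ and $-t$ gives

$$
t|E\bar\xi|\le t^2E(\bar L+\bar d)+E\log(2N^2).\tag{5.23}
$$

Now $EN\le1+2e^{2\ell}(n+\mathcal L)$, and

$$
\log(1+\mathcal L)\le\ell+e^{-\ell}\mathcal L\le\ell+t^2\mathcal L.
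$$

So $E\log(2N^2)\lesssim\ell+t^2\mathcal L$. Dividing (5.23) by $t$ and using (5.22) proves (5.16). $\square$

PROOF OF THEOREM 3.2. Since $L$ is continuous in $\lambda$, there is a measurable $\lambda^\circ\in\Gamma$ with $L(\lambda^\circ)\le\inf_\Gamma L+1$. Apply Theorem 3.1 to $\hat\lambda$ and to $\lambda^\circ$, with $\eta/3$ in place of $\eta$, and write $A$ for its additive term. Then

$$
(1-\eta/3)EL(\hat\lambda)-A\le EU(\hat\lambda)\le EU(\lambda^\circ)+1\le(1+\eta/3)EL(\lambda^\circ)+A+1.
$$

The result follows because $(1+\eta/3)/(1-\eta/3)\le1+\eta$. $\square$
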